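# Forcing an almost arbitrary graphon: optimal order and boundedly many graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Král', Lovász, Noel and Sosnovec proved that every graphon occupies a $1-\varepsilon$ fraction of some finitely forcible graphon. Their construction uses forcing graphs with $\Omega(1/\varepsilon)$ vertices. We show that $O(\sqrt{\log(1/\varepsilon)})$ vertices suffice, and that this is best possible up to a constant factor. We also show that, if larger graphs are allowed, the number of homomorphism densities needed is bounded by an absolute constant.

## 1. Introduction

A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. The homomorphism density of a finite simple graph $F$ in $W$ is
$$t(F,W)=\int\prod_{uv\in E(F)}W(x_u,x_v)\prod_{v\in V(F)}dx_v .$$
Two graphons are *weakly isomorphic* if all their densities agree. A family $\mathcal F$ of graphs *forces* $W$ if every graphon $W'$ with $t(F,W')=t(F,W)$ for all $F\in\mathcal F$ is weakly isomorphic to $W$. If a finite family does so, then $W$ is *finitely forcible* [10].

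Let $\operatorname{ord}(W)$ be the least $n$ such that the graphs with at most $n$ vertices force $W$, or $\infty$ if there is none. The homomorphism densities and the induced densities of these graphs determine each other, so $\operatorname{ord}(W)$ is the same for both kinds of density.

We say that $W_0$ *contains $W_F$ on a fraction $\alpha$* if, for some set $X$ of measure $\alpha$, the restriction of $W_0$ to $X\times X$ with the normalised measure is weakly isomorphic to $W_F$. A larger fraction can be reduced to exactly $\alpha$: pass to the weakly isomorphic graphon with vertex set $[0,1]\times[0,1]$ that ignores the second coordinate, and take $X\times[0,t]$ for a suitable $t$. Logarithms are to base 2.

### Previous results

Cooper, Král' and Martins [2] proved that every graphon is contained on a fraction $1/14$ in a finitely forcible graphon, and that one forcing family works for all graphons. Král', Lovász, Noel and Sosnovec [8] proved the following.

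- For every $\varepsilon>0$, every graphon is contained on a fraction $1-\varepsilon$ in a finitely forcible graphon [8, Theorem 2]. The construction has $\Theta(1/\varepsilon)$ parts, recognised by polynomials in the degree. Both the number and the largest order of the graphs it uses are therefore at least linear in $1/\varepsilon$.
- The order of the forcing graphs cannot be bounded independently of $\varepsilon$ and $W_F$ [8, Theorem 13]. No rate of growth is given.

They left open whether the *number* of forcing graphs must grow as $\varepsilon\to0$. Later work includes bounds on $\operatorname{ord}(W)$ for step graphons [7] and real-analytic finitely forcible graphons [11]. To my knowledge, the two results above have not been improved.

### New results

Our first theorem determines the necessary order up to a constant factor. It strengthens both results of [8].

**Theorem 1.**

(a) There is an absolute constant $C$ such that, for every $\varepsilon\in(0,1/2]$, every graphon $W_F$ is contained on a fraction $1-\varepsilon$ in a graphon $W_0$ with
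$$\operatorname{ord}(W_0)\le C\sqrt{\log(1/\varepsilon)}.$$

(b) There is a single graphon $W_F$ such that, for every $\varepsilon\in(0,1/2]$, every graphon $W_0$ containing $W_F$ on a fraction at least $1-\varepsilon$ satisfies
$$\operatorname{ord}(W_0)>\tfrac16\sqrt{\log(1/\varepsilon)}.$$

Our second theorem shows that the number of graphs need not grow.

**Theorem 2.** There are absolute constants $K$ and $C$ with the following property. For every $\varepsilon\in(0,1/2]$ there is a family $\mathcal F_\varepsilon$ of at most $K$ graphs, each with at most $C\varepsilon^{-1}\log(1/\varepsilon)$ vertices, such that every graphon is contained on a fraction $1-\varepsilon$ in a graphon forced by $\mathcal F_\varepsilon$.

Theorem 2 answers the question of [8] in the negative for forcing families in the sense of Lovász and Szegedy [10], that is, for homomorphism densities. In [8] the question is phrased with induced densities. Unlike the order, the number of graphs may depend on this convention, and we do not settle the induced version. For that version, Theorem 1(a) gives a family of $\varepsilon^{-O(1)}$ graphs.

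### Method

We add a small set of vertices to the given graphon so that it becomes regular with respect to a suitable rooted density. Such a graphon can be completed to a finitely forcible one by recognising only three parts (Section 4).

Regularity comes from a fixed point argument, once we have a rooted density that is concentrated on one new vertex (Section 3). Stars provide one such density (Section 5). A much smaller one comes from the $2^{\Theta(n^2)}$-dimensional space spanned by cones over $n$-vertex graphs (Section 6). The lower bound follows by maximising a Jacobian determinant (Section 7).

Recognising parts by polynomials, and equalising degrees with an extra part, are ideas from [2, 4, 5, 8]. The use of a Jacobian follows [3] and [8, Section 4]. Maximising a determinant is the classical device of Auerbach and Fekete.

## 2. Preliminaries

### Kernels and extensions

It is convenient not to normalise measures. In this paper a *kernel* is a symmetric Borel function $W:\Omega^2\to[0,1]$ on a standard Borel space with a finite nonzero measure $\mu$. Atoms are allowed. The *mass* of $W$ is $\mu(\Omega)$.

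Densities are defined by integrating against $\mu$. Weak isomorphism, forcing and $\operatorname{ord}$ are defined as before, among kernels of equal mass. Multiplying $\mu$ by $\lambda>0$ multiplies $t(F,W)$ by $\lambda^{|V(F)|}$, so it does not affect forcing.

A *pullback* of $W$ is a kernel equal almost everywhere to $W(\pi(x),\pi(y))$ for a measure-preserving map $\pi$ into $\Omega$. Pullbacks preserve all densities. Every kernel of mass 1 has a pullback that is a graphon. By Borgs, Chayes and Lovász [1], *weakly isomorphic kernels have a common pullback*.

A kernel $W'$ is an *extension of $W$ by mass $s$* if its space splits into an *old part*, on which $W'$ is a pullback of $W$, and a *new part* of measure $s$. An extension of an extension is an extension, and the masses add. If $W$ has mass 1, then an extension by mass at most $\varepsilon$, once normalised, contains $W$ on a fraction at least $1-\varepsilon$.

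We use the theorem of Cooper, Král' and Martins in the following form. The uniformity of $k_0$ is also recorded in [6, Theorem 2], and the description of $A$ in [8, Theorem 12].

**Theorem 3** ([2]). There is an absolute constant $k_0\ge4$ such that for every graphon $U$ there are a graphon $U^*$, an interval $A$ of length $1/14$ and a number $d_0$ with these properties:

- $\operatorname{ord}(U^*)\le k_0$;
- the restriction of $U^*$ to $A\times A$ is a linearly rescaled copy of $U$;
- up to a null set, $A$ is the set of points $x$ whose degree $\int U^*(x,y)\,dy$ equals $d_0$.

### Rooted densities

A *rooted graph* $F$ has one distinguished vertex. We write $F_W(x)$ for the integral defining $t(F,W)$ with the root fixed at $x$ instead of integrated. A *rooted quantum graph* is a real linear combination of rooted graphs, and $R\mapsto R_W$ is extended linearly.

Rooted graphs are multiplied by identifying their roots. The one-vertex graph is denoted by $1$. The graph $TF$ is obtained by adding a new root adjacent only to the old root. Extending these operations linearly, we have
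$$(RR')_W=R_WR'_W,\qquad (TR)_W=T_WR_W,$$
where $T_Wf(x)=\int W(x,y)f(y)\,d\mu(y)$. Rooted densities commute with pullbacks. Identities between functions are understood almost everywhere.

### Two elementary tools

*Markov's inequality for polynomials* states that if $P$ has degree at most $\ell$ and $|P|\le M$ on an interval of length $L$, then $|P'|\le 2\ell^2M/L$ on that interval.

The next lemma is a standard argument going back to [3]. For a graph $H$ with positive vertex weights $w$, let $H^w$ be its adjacency matrix, viewed as a kernel with measure $w$.

**Lemma 4.** Let $H_1,\dots,H_D$ be pairwise non-isomorphic graphs on disjoint vertex sets. There are arbitrarily small positive vertex weights $w$ such that $\det\big(t(H_i,H_j^w)\big)_{i,j}\ne0$.

*Proof.* The determinant is a polynomial in the weights, and column $j$ involves only the weights of $H_j$. The coefficient of the product of all the weights is therefore $\det(b_{ij})$, where $b_{ij}$ counts bijective homomorphisms $H_i\to H_j$. If the graphs are sorted by their number of edges, then $(b_{ij})$ is triangular with positive diagonal. So the polynomial is nonzero. ∎

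## 3. Balancing with one atom

Let $W$ be a kernel on $(\Omega,\mu)$. Add an atom $z$ of mass $\eta>0$ and put $\Omega^+=\Omega\cup\{z\}$. Let $\mathcal H\subset L^\infty(\Omega^+)$ be the set of $[0,1]$-valued functions. For $h\in\mathcal H$, let $W_h$ agree with $W$ on $\Omega^2$ and set
$$W_h(x,z)=W_h(z,x)=h(x)\qquad(x\in\Omega^+).$$
We abbreviate $R_{W_h}$ to $R_h$. For $x\in\Omega^+$,
$$(TR)_h(x)=\eta R_h(z)\,h(x)+\int_\Omega W_h(x,y)R_h(y)\,d\mu(y).\tag{1}$$

Fix a set $\mathcal B\subseteq\mathcal H$. For a family $G=(G_h)_{h\in\mathcal B}$ of functions, define
$$[G]_q=\sup_{h}\|G_h\|_{L^q(\Omega)}+\sup_{h\neq h'}\frac{\|G_h-G_{h'}\|_{L^q(\Omega)}}{\|h-h'\|_\infty}.$$
These norms are taken over $\Omega$ and ignore the value $G_h(z)$. For a family $a=(a_h)$ of numbers, define $[a]$ in the same way with absolute values. Besides the triangle inequality, we have
$$[aG]_q\le[a][G]_q,\qquad [G^p]_1\le[G]_p^p\quad(p\in\mathbb N),\qquad [1/a]\le [a]/a_0^2\ \text{ if all }a_h\ge a_0>0.\tag{2}$$
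The middle inequality follows from Hölder's inequality applied to $u^p-v^p=(u-v)\sum_i u^iv^{p-1-i}$.

Since $0\le W_h\le1$ and $|W_h-W_{h'}|\le\|h-h'\|_\infty$, the functions $E_h(x)=\int_\Omega W_h(x,y)G_h(y)\,d\mu(y)$ on $\Omega^+$ satisfy
$$\|E_h\|_\infty\le[G]_1,\qquad\|E_h-E_{h'}\|_\infty\le[G]_1\|h-h'\|_\infty.\tag{3}$$

**Lemma 5.** Let $0<r\le1/2$, let $c\in\mathcal H$ satisfy $r\le c\le1-r$, and let $\mathcal B=\{h:\|h-c\|_\infty\le r\}$. Suppose that $R$ is a rooted quantum graph with $R_h(z)>0$ for all $h\in\mathcal B$, and that
$$\rho_h=\frac{R_h}{\eta R_h(z)}\quad\text{satisfies}\quad[\rho]_1\le r.$$
Then there is $h\in\mathcal B$ with $(TR)_h=\eta R_h(z)\,c$ on $\Omega^+$.

*Proof.* By (3), the map $h\mapsto c-\int_\Omega W_h(\cdot,y)\rho_h(y)\,d\mu(y)$ sends the complete metric space $\mathcal B$ into itself and has Lipschitz constant at most $1/2$. It therefore has a fixed point. Now apply (1). ∎

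## 4. From regularity to finite forcibility

Let $\mathcal Q$ be a finite nonempty set of rooted graphs **in each of which the root has a neighbour**. Call a kernel $U$ *$\mathcal Q$-regular* if $Q_U=1$ for some linear combination $Q$ of members of $\mathcal Q$. This property is preserved by pullbacks and by scaling the measure.

**Proposition 6.** For every such $\mathcal Q$ there is a finite family $\mathcal F$ of graphs with the following properties.

1. The size of $\mathcal F$ is bounded by a function of $|\mathcal Q|$.
2. The largest order in $\mathcal F$ is at most an absolute constant times the largest order in $\mathcal Q$.
3. For every $\delta>0$, every $\mathcal Q$-regular kernel has an extension by mass at most $\delta$ that is forced by $\mathcal F$.

*Proof.* Put $\mathcal Q'=\mathcal Q\cup\{1\}$ and
$$\mathcal S=\mathcal Q'\cup\{T(FF'):F,F'\in\mathcal Q'\}.$$
Let $\mathcal F$ consist of all graphs obtained from a graph $H$ with at most $k_0$ vertices by attaching six members of $\mathcal S$, by their roots, at each vertex. Repetitions are allowed. Properties 1 and 2 are clear.

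**Construction.** Let $Q_U=1$. By scaling and pulling back, we may assume that $U$ is a graphon. Take $U^*$, $A$ and $d_0$ from Theorem 3, and let $B=[0,1]\setminus A$.

Let $\eta>0$ be sufficiently small in terms of $Q$, with $\eta+\eta^2\le\min(\delta,1)$. Multiply Lebesgue measure by $14$ on $A$ and by $14\eta^2/13$ on $B$. This turns $U^*$ into a kernel $W$ on $\Omega=A\cup B$ with $\mu(A)=1$ and $\mu(B)=\eta^2$. It is an extension of $U$.

Add an atom $z$ of mass $\eta$ as in Section 3, and set
$$\theta=1-Q,\qquad R=\theta^2,\qquad S=TR.$$
Both $\theta$ and $S$ are linear combinations of members of $\mathcal S$. In this proof, implied constants depend only on $Q$.

For $x\in A$, the placements with all non-root vertices in $A$ contribute exactly 1 to $Q_h(x)$. The remaining placements have measure $O(\eta)$. Each integrand is bounded by 1 and is $O(1)$-Lipschitz in $h$. Thus the supremum of $|\theta_h|$ and its Lipschitz constant in $h$ are $O(\eta)$ on $A$. They are $O(1)$ on $B\cup\{z\}$. Since $\mu(B)=\eta^2$, it follows that
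$$[R]_1=O(\eta^2),\quad\text{with }h\text{ ranging over all of }\mathcal H.\tag{4}$$
The same proof gives (4), with the same constant, when $W$ is replaced by any pullback.

Every root in $\mathcal Q$ has a neighbour, so $|Q_h(z)|=O(\|h\|_\infty)$. Fix $r\in(0,1/4]$, depending only on $Q$, such that $\theta_h(z)\ge1/2$ whenever $\|h\|_\infty\le4r$. Let $c$ equal $r$ on $A$, $2r$ on $B$ and $3r$ at $z$.

On the ball $\mathcal B$ of radius $r$ about $c$, estimates (2) and (4) give $[\rho]_1=O(\eta)\le r$. Lemma 5 gives $h$ such that
$$S_h=\kappa c,\qquad\text{where }\kappa=\eta\,\theta_h(z)^2\ge\eta/4.$$
The kernel $W_h$ is an extension of $U$ by mass $\eta+\eta^2$. We show that $\mathcal F$ forces it. Let $W'$ be a kernel on $(\Omega',\mu')$ with the same densities as $W_h$ on $\mathcal F$.

**Step 1: recognising the parts.** Let $H$ have at most $k_0$ vertices, and for each vertex $v$ let $P_v$ be a polynomial of total degree at most six in $\theta$ and $S$. The integral
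$$\int\prod_{uv\in E(H)}W'(x_u,x_v)\prod_{v\in V(H)}(P_v)_{W'}(x_v)\,d\mu'(x_v)\tag{5}$$
is a linear combination of densities of members of $\mathcal F$. It therefore equals the corresponding integral for $W_h$.

Taking $H=K_1$ and $P=\prod_{i=1}^3(S-i\kappa r)^2$ shows that $S_{W'}$ takes only the values $\kappa r$, $2\kappa r$ and $3\kappa r$. Call its level sets $A'$, $B'$ and $Z'$.

The indicator of each level set is a quadratic polynomial in $S$. Consequently, any homomorphism integral of $H$ with each vertex restricted to a prescribed part is the same in $W'$ and in $W_h$. We call these *restricted densities*. In particular, corresponding parts have equal measures.

**Step 2: collapsing $Z'$ to an atom.** Put
$$M(u,v)=\int_{\Omega'}W'(u,y)W'(v,y)\,d\mu'(y),\qquad m=\int_{\Omega^+}h^2\,d\mu .$$
The integral of $(M-m)^2$ over $Z'\times Z'$ is a linear combination of restricted densities on at most four vertices. Its counterpart in $W_h$ is zero. Hence $M=m$ on $Z'\times Z'$.

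Let $h'(y)=\eta^{-1}\int_{Z'}W'(u,y)\,d\mu'(u)$, and let $N(u,y)=W'(u,y)-h'(y)$ on $Z'\times\Omega'$. For almost all $(u,v)\in Z'\times Z'$,
$$\int N(u,y)N(v,y)\,d\mu'(y)=m-m-m+m=0.$$
So the integral operator $N$ satisfies $NN^*=0$, and hence $N=0$.

Thus $W'(u,y)=h'(y)$ on $Z'\times\Omega'$. By symmetry of $W'$, the function $h'$ is constant on $Z'$. We may therefore replace $Z'$ by one atom $z$ of mass $\eta$. Then $W'=V_{h'}$, where $V$ is the restriction of $W'$ to $A'\cup B'$.

**Step 3: identifying $V$.** Divide $\mu'$ by $14$ on $A'$ and by $14\eta^2/13$ on $B'$. This turns $V$ into a kernel $V^*$ of mass 1. By Step 1, $t(H,V^*)=t(H,U^*)$ whenever $H$ has at most $k_0$ vertices. So $V^*$ and $U^*$ are weakly isomorphic, and they have a common pullback.

The integral $\int_{A'}(\deg_{V^*}-d_0)^2$ is also a linear combination of restricted densities, and its counterpart for $U^*$ is zero. Pullbacks preserve degrees. In the common pullback, the preimage of $A'$ is therefore contained in the preimage of $A$, up to a null set. Both have measure $1/14$, so they coincide.

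Undoing the reweighting gives a common pullback $X$ of $V$ and $W$ in which $A'$ corresponds to $A$, and $B'$ to $B$. Pull $h$, $h'$ and $c$ back to $X$, keeping their names and their values at $z$. Then $X_h$ is a pullback of $W_h$, and $X_{h'}$ is a pullback of $W'$.

**Step 4: $h=h'$.** We now work over $X$. By Steps 1 and 3, $S_{h'}=\kappa c=S_h$. Applying (5) to the product of $\theta$ and the indicator of the third part gives $\theta_{h'}(z)=\theta_h(z)$. So $\eta R_{h'}(z)=\eta R_h(z)=\kappa$.

Subtract the two instances of (1), and use (3) and (4). This gives
$$\frac\eta4\|h-h'\|_\infty\le\kappa\|h-h'\|_\infty\le O(\eta^2)\|h-h'\|_\infty.$$
Since $\eta$ is small in terms of $Q$, we get $h=h'$. Thus $W'$ is weakly isomorphic to $W_h$. ∎

## 5. Boundedly many graphs

**Proposition 7.** For every $\delta\in(0,1]$ there is $N=O(\delta^{-1}\log(2/\delta))$ with the following property. If $F$ is the star $K_{1,N+1}$ rooted at a leaf, then every kernel $U$ of mass 1 has an $\{F\}$-regular extension by mass at most $\delta$.

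*Proof.* Add to $U$ an isolated atom of mass $\delta/2$, and call the resulting kernel $W$, on $\Omega$. Use Section 3 with $\eta=r=\delta/16$ and $c\equiv1-r$.

For $h\in\mathcal B$, the degrees in $W_h$ satisfy
$$\deg_h(x)\le1+\frac\delta{16}\quad(x\in\Omega),\qquad \deg_h(z)\ge\Big(1-\frac\delta8\Big)\Big(1+\frac\delta2\Big)\ge1+\frac{5\delta}{16}.$$
Hence $q_h(x)=\deg_h(x)/\deg_h(z)$ lies in $[0,1-\delta/6]$ for $x\in\Omega$. As functions of $h$, the numerator is $\eta$-Lipschitz and the denominator is $(1+\delta/2+\eta)$-Lipschitz. So $q_h(x)$ is 2-Lipschitz in $h$.

Let $R$ be $K_{1,N}$ rooted at its centre. Then $R_h=\deg_h^N$ and $\rho_h=q_h^N/\eta$. Since $\mu(\Omega)\le3/2$,
$$[\rho]_1\le\frac{24}{\delta}(1+2N)\Big(1-\frac\delta6\Big)^{N-1}.$$
This is at most $r$ for $N=\lceil C\delta^{-1}\log(2/\delta)\rceil$ with a large absolute constant $C$. By Lemma 5, $(TR)_h$ is a positive constant for some $h$. Since $TR=F$, the kernel $W_h$ is $\{F\}$-regular. The added mass is $9\delta/16$. ∎

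*Proof of Theorem 2.* Apply Proposition 7 and then Proposition 6, both with $\delta=\varepsilon/2$. The set $\mathcal Q=\{F\}$ has one element and depends only on $\varepsilon$. ∎

## 6. The upper bound on the order

In this section $n$ exceeds a sufficiently large absolute constant, and all implied constants are absolute. Let $G_1,\dots,G_D$ represent the isomorphism classes of $n$-vertex graphs. Then
$$D\ge 2^{n(n-1)/2}/n!.$$
The *cone* $F_i$ is obtained from $G_i$ by adding a root adjacent to every vertex. Let $\mathcal V$ be the $D$-dimensional space of linear combinations of $F_1,\dots,F_D$.

### 6.1 A stable extension

**Lemma 8.** Every kernel $U$ of mass 1 has an extension $W$ by mass at most $\frac1{2D}+D^{-3}$ with the following properties.

(i) The map $\Phi\mapsto\Phi_W$ from $\mathcal V$ to $L^1$ is injective.

(ii) If $W'$ is an extension of $W$ by mass at most $D^{-3}$, then $|\Phi_{W'}(x)|\le3D^4\|\Phi_W\|_1$ for every $\Phi\in\mathcal V$ and every point $x$.

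*Proof.* For a kernel $Y$ with measure $\mu$ and a measurable $[0,1]$-valued function $f$, let $\tau(Y,f)\in\mathbb R^D$ list the densities of $G_1,\dots,G_D$ in $Y$ computed with the measure $f\mu$. Then
$$(F_i)_Y(x)=\tau_i\big(Y,Y(x,\cdot)\big).\tag{6}$$
The vector $\tau(Y,f)$ does not change if we extend $Y$, pull $f$ back to the old part, and set it to zero on the new part.

For $s>0$, let
$$\Delta(s)=\sup\big|\det\big(\tau(Y,f_1),\dots,\tau(Y,f_D)\big)\big|,$$
where $Y$ ranges over extensions of $U$ by mass at most $s$, and the $f_j$ over $[0,1]$-valued functions. This number is finite. It is also positive: add weighted copies of the $G_j$ given by Lemma 4, and let $f_j$ be the indicator of the $j$th copy.

We claim that
$$\Delta(\lambda s)\le\lambda^{nD}\Delta(s)\qquad(\lambda\ge1).\tag{7}$$
Indeed, given an extension by mass at most $\lambda s$, divide the measure by $\lambda$ on the new part and divide each $f_j$ by $\lambda$ on the old part. Every measure $f_j\mu$ is divided by $\lambda$. So every entry of the matrix is divided by $\lambda^n$, which proves (7).

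Take $s=1/(2D)$ and $\lambda=1+1/(nD)$. Then $\lambda^{nD}\le e<3$, and $\lambda s\ge s+2D^{-3}$ because $D\ge4n$. By (7), there are an extension $Y$ of $U$ by mass at most $s$ and functions $f_j$ such that the vectors $\tau^j=\tau(Y,f_j)$ satisfy
$$|\det(\tau^1,\dots,\tau^D)|\ge\tfrac13\Delta(s+2D^{-3})>0.\tag{8}$$

Obtain $W$ from $Y$ by adding atoms $x_1,\dots,x_D$, each of mass $D^{-4}$. Set $W(x_j,\cdot)=f_j$ on the space of $Y$, and $W(x_j,x_k)=0$ for all $j,k$. By (6), the vector of cone densities at $x_j$ is $\tau^j$. These vectors form a basis of $\mathbb R^D$, which proves (i).

A kernel $W'$ as in (ii) is an extension of $U$ by mass at most $s+2D^{-3}$, and every $\tau^j$ has the form $\tau(W',f)$. By (8) and Cramer's rule,
$$\tau\big(W',W'(x,\cdot)\big)=\sum_ja_j\tau^j\qquad\text{with all }|a_j|\le3.$$
Therefore $|\Phi_{W'}(x)|\le3\sum_j|\Phi_W(x_j)|\le3D^4\|\Phi_W\|_1$. ∎

### 6.2 A function that $T_W$ nearly annihilates

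**Lemma 9.** Let $W$ be a kernel of mass at most 2. Every $D$-dimensional subspace of $L^1(\Omega)$ contains a function $\varphi$ with $\|\varphi\|_1=1$ and $\|T_W\varphi\|_{20}=O(D^{-1/2})$.

*Proof.* We first reproduce the change of density of Lewis [9]. Write a basis of the subspace as a map $v=(v_1,\dots,v_D):\Omega\to\mathbb R^D$, and let $|\cdot|$ denote the Euclidean norm. The function $L\mapsto\int|Lv|\,d\mu$ is a norm on $D\times D$ matrices, so it attains a minimum on $\{\det L=1\}$. Changing the basis, we may assume that the minimum is at the identity.

Differentiating along $e^{tB}$ gives $\int\langle v,Bv\rangle/|v|\,d\mu=0$ for every matrix $B$ of trace zero. Here quotients are taken to be zero where $v=0$. So $\int vv^{\mathsf T}/|v|\,d\mu$ is a positive multiple of the identity. After scaling $v$, it is the identity.

The functions $v_i/|v|^{1/2}$ are now orthonormal in $L^2$, and taking the trace gives $\int|v|\,d\mu=D$. By Bessel's inequality, for every $x$,
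$$\sum_i(T_Wv_i(x))^2=\sum_i\Big\langle W(x,\cdot)|v|^{1/2},\frac{v_i}{|v|^{1/2}}\Big\rangle^2\le\int|v|\,d\mu=D.$$

Let $g_1,\dots,g_D$ be independent standard Gaussians, and put $\varphi_g=\sum_ig_iv_i$. Then $\mathbb E\|\varphi_g\|_1=\sqrt{2/\pi}\,D$. Each $T_W\varphi_g(x)$ is a centred Gaussian of variance at most $D$, so
$$\mathbb E\|T_W\varphi_g\|_{20}\le\Big(\int\mathbb E|T_W\varphi_g(x)|^{20}\,d\mu(x)\Big)^{1/20}=O(\sqrt D).$$
Hence some $g\ne0$ satisfies $\|T_W\varphi_g\|_{20}\le O(D^{-1/2})\|\varphi_g\|_1$. Normalise $\varphi_g$. ∎

### 6.3 Regularity with small graphs

**Proposition 10.** Let $\mathcal Q$ be the set of rooted graphs with at most $40n+43$ vertices in which the root has a neighbour. Every kernel $U$ of mass 1 has a $\mathcal Q$-regular extension by mass at most $1/D$.

*Proof.* Take the extension $W$, on $(\Omega,\mu)$, given by Lemma 8. By Lemmas 8(i) and 9, there is $\Phi\in\mathcal V$ such that $\varphi=\Phi_W$ satisfies
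$$\|\varphi\|_1=1,\qquad\|T_W\varphi\|_{20}=O(D^{-1/2}).$$
Changing the sign if necessary, assume that $\int\varphi\,d\mu\ge0$.

Use Section 3 with $\eta=D^{-9}$ and $r=1/8$. Let $c=3/4$ on $\{x\in\Omega:\varphi(x)>0\}$ and $c=1/4$ on the rest of $\Omega^+$. Then $\int_\Omega c\varphi\,d\mu=\frac12\int\varphi\,d\mu+\frac14\ge\frac14$, so
$$\int_\Omega h\varphi\,d\mu\ge\frac18\qquad(h\in\mathcal B).\tag{9}$$

*The new atom hardly changes $\Phi$.* Fix $h\in\mathcal H$ and $x\in\Omega$, and for the moment let the mass $t$ of $z$ vary in $[0,D^{-3}]$. The value of $\Phi$ at $x$ is a polynomial in $t$ of degree at most $n$. It equals $\varphi(x)$ at $t=0$, and it is bounded by $3D^4$ by Lemma 8(ii). Markov's inequality gives the first bound below, and Lemma 8(ii) gives the second:
$$|\Phi_h(x)-\varphi(x)|\le6n^2D^7\eta=6n^2D^{-2},\qquad|\Phi_h(z)|\le3D^4.\tag{10}$$
Both hold for all $h\in\mathcal H$.

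If $h\in\mathcal B$ and $\|u\|_\infty\le1$, then $h+tu\in\mathcal H$ for $|t|\le1/8$. Along this segment, $\Phi_{h+tu}(x)-\varphi(x)$ and $\Phi_{h+tu}(z)$ are polynomials in $t$ of degree at most $n^2$, since a cone has at most $n^2$ edges. By Markov's inequality, their derivatives at $t=0$ are at most $8n^4$ times the bounds in (10). As $\mathcal B$ is convex, we obtain, over $\mathcal B$,
$$[\Phi_h-\varphi]_\infty\le54n^6D^{-2}\le\frac1D,\qquad[\eta\Phi_h(z)]\le27n^4D^{-5}\le\frac1D.\tag{11}$$

*Concentration at $z$.* Put $\Psi=T\Phi$. By (1), (3) and (11),
$$\Psi_h(x)=\int_\Omega W_h(x,y)\varphi(y)\,d\mu(y)+e_h(x)\qquad(x\in\Omega^+),$$
where $e_h(x)$ is $O(1/D)$ and is $O(1/D)$-Lipschitz in $h\in\mathcal B$, uniformly in $x$.

For $x\in\Omega$, the integral is $T_W\varphi(x)$, which does not depend on $h$. For $x=z$, it is the integral in (9), which is at most 1 and is 1-Lipschitz in $h$. Hence
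$$[\Psi]_{20}=O(D^{-1/2}),\qquad\Psi_h(z)\ge\frac1{16},\qquad[\Psi_h(z)]=O(1).$$
Let $R=\Psi^{20}$. By (2),
$$[\rho]_1\le\eta^{-1}\big[\Psi_h/\Psi_h(z)\big]_{20}^{20}=D^9\cdot O(D^{-10})\le\frac18.$$

*Conclusion.* By Lemma 5, there are $h\in\mathcal B$ and a scalar multiple $S$ of $TR$ with $S_h=c$. Since $c$ takes only the values $1/4$ and $3/4$, the rooted quantum graph
$$Q=\tfrac{16}{3}(S-S^2)$$
satisfies $Q_h=1$.

In every graph occurring in $Q$, the root has a neighbour. The graphs in $\Psi$, $R$, $S$ and $S^2$ have $n+2$, $20n+21$, $20n+22$ and $40n+43$ vertices, respectively. So $W_h$ is $\mathcal Q$-regular. The total added mass is at most $\frac1{2D}+D^{-3}+D^{-9}\le\frac1D$. ∎

*Proof of Theorem 1(a).* Choose the least sufficiently large $n$ for which $D\ge2/\varepsilon$. Since $D\ge2^{n(n-1)/2}/n!$, we have $n=O(\sqrt{\log(1/\varepsilon)})$. Apply Proposition 10 to $W_F$, and then Proposition 6 with $\delta=\varepsilon/2$. The result is an extension of $W_F$ by mass at most $\varepsilon$ that is forced by graphs with $O(n)$ vertices. ∎

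## 7. The lower bound on the order

**Lemma 11.** Let $U$ be a kernel, $s>0$ and $n\ge2$. There is an extension $U'$ of $U$ by mass at most $s$ such that every extension $W'$ of $U'$ by mass at most $4s\,2^{-6n^2}$ has $\operatorname{ord}(W')>n$.

*Proof.* In this proof, let $H_1,\dots,H_{D-1}$ be the connected graphs with at most $n$ vertices, including $K_1$. Let $H_D$ be the path with $n+1$ vertices. Put $\ell=nD$. Then $\ell\le2n^22^{n(n-1)/2}\le2^{n^2}$, and so
$$4s\,2^{-6n^2}\le\frac{s}{64\ell^4}.\tag{12}$$

Let $\partial H$ be the sum, over $v\in V(H)$, of $H$ rooted at $v$. A *frame* for a kernel $W$ with measure $\mu$ is a tuple $\nu=(\nu_1,\dots,\nu_D)$ of probability measures with bounded densities with respect to $\mu$. Define
$$J(W,\nu)=\det\Big(\int(\partial H_i)_W\,d\nu_j\Big)_{i,j}.$$

*If $J(W,\nu)\ne0$, then $\operatorname{ord}(W)>n$.* For $u\in\mathbb R^D$ near $0$, the measure $\mu+\sum_ju_j\nu_j$ is positive. Consider the map sending $u$ to the densities of $H_1,\dots,H_D$ computed with this measure. Its Jacobian determinant at $0$ is $J(W,\nu)$.

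By the inverse function theorem, some $u$ changes the density of $H_D$ and preserves those of $H_1,\dots,H_{D-1}$. It preserves the mass, since $K_1$ is on the list. It preserves the densities of all graphs with at most $n$ vertices, since densities are multiplicative over components. This proves the claim.

*Maximising $J$.* Let $M$ be the supremum of $|J(W,\nu)|$ over all extensions $W$ of $U$ by mass at most $s$ and all frames $\nu$. Clearly $M<\infty$.

To see that $M>0$, add to $U$ the weighted graphs $H_j^w$ from Lemma 4, with no edges to each other or to $U$. Let $\nu_j$ be the normalised measure on $H_j^w$, whose mass we call $m_j$. Since $H_i$ is connected, the $(i,j)$ entry of the matrix is $|V(H_i)|\,t(H_i,H_j^w)/m_j$. So the determinant is nonzero.

Choose an extension $W$ and a frame $\nu$ with $|J(W,\nu)|\ge3M/4$. Multiply the measure on the new part by $t\in(0,1]$, keeping the measures $\nu_j$ fixed. They still form a frame. Each matrix entry is a polynomial in $t$ of degree at most $n$. So $J$ is a polynomial of degree at most $\ell$, bounded by $M$ on $[0,1]$.

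Let $U'$ be the kernel obtained at $t=1-1/(8\ell^2)$. It is an extension of $U$ by mass at most $s-s/(8\ell^2)$. Markov's inequality gives $|J(U',\nu)|\ge M/2$.

*Further extensions.* Let $W'$ be an extension of $U'$ by mass $a\le s/(64\ell^4)$. Pull the densities of the $\nu_j$ back to the old part of $W'$, and extend them by zero. If $a=0$, then $J$ is unchanged.

Otherwise, rescale the new part of $W'$ to have mass $t\in[0,s/(8\ell^2)]$. The resulting kernel is an extension of $U$ by mass at most $s$. Its determinant $P(t)$ is therefore a polynomial of degree at most $\ell$, bounded by $M$ on this interval, with $P(0)=J(U',\nu)$. By Markov's inequality,
$$|P(a)-P(0)|\le\frac{16\ell^4M}{s}\,a\le\frac M4.$$
Thus $P(a)\ne0$, and $\operatorname{ord}(W')>n$. By (12), the lemma follows. ∎

*Proof of Theorem 1(b).* For $k\ge1$, put $n_k=2^k$ and $s_k=2^{-2n_k^2}$. Then
$$s_{k+1}=s_k2^{-6n_k^2},\qquad\sum_{j>k}s_j\le2s_{k+1}.$$
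Start with any graphon $U_0$. Obtain $U_k$ from $U_{k-1}$ by Lemma 11 with $s=s_k$ and $n=n_k$. Then

$(*)$ every extension $W'$ of $U_k$ by mass at most $4s_{k+1}$ has $\operatorname{ord}(W')>n_k$.

We next form a common extension $U_\infty$ of all the $U_k$. For $j\le k$, let $L_j^k$ be the part of the space of $U_k$ that lies over the set added at step $j$. For $j=0$, use the space of $U_0$. The maps $L_j^{k+1}\to L_j^k$ preserve measure, so Kolmogorov's extension theorem gives an inverse limit $L_j^\infty$, a standard Borel space of the same measure.

On the disjoint union of the spaces $L_j^\infty$, define
$$U_\infty(x,y)=U_k(x_k,y_k)\qquad\text{for }x\in L_i^\infty,\ y\in L_j^\infty,\ k=\max(i,j).$$
Here $x_k$ and $y_k$ are the projections to level $k$. The same formula holds almost everywhere for every larger $k$. So $U_\infty$ is an extension of each $U_k$ by mass at most $2s_{k+1}$. Its mass $m$ lies in $[1,1+2^{-7}]$. Let $W_F$ be a graphon weakly isomorphic to the normalisation of $U_\infty$.

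Let $W_0$ contain $W_F$ on a set $X$ of measure at least $1-\varepsilon$. If $\varepsilon>2^{-32}$, then the claimed bound is less than 1 and there is nothing to prove. Otherwise, let $k\ge1$ be the largest integer with $\varepsilon\le s_{k+1}$; note that $s_2=2^{-32}$.

Scale the measure of $W_0$ so that $X$ has mass $m$. The restriction to $X$ then has a common pullback with $U_\infty$. So a pullback of the scaled $W_0$ is an extension of $U_\infty$ by mass at most $m\varepsilon/(1-\varepsilon)\le2\varepsilon$. It is therefore an extension of $U_k$ by mass at most $4s_{k+1}$, and $(*)$ gives $\operatorname{ord}(W_0)>n_k$.

Finally, the choice of $k$ gives $\varepsilon>s_{k+2}=2^{-32n_k^2}$. Hence
$$\operatorname{ord}(W_0)>n_k>\sqrt{\frac{\log(1/\varepsilon)}{32}}>\frac16\sqrt{\log(1/\varepsilon)}.\qquad\blacksquare$$
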